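\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[vmargin=2.5cm,hmargin=2.5cm]{geometry}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}
\newtheorem{Problem}{Problem}
\newtheorem{Con}{Conjecture}
\newtheorem{Lem}{Lemma}
\newtheorem{Remark}{Remark}
\newtheorem{cor}{Corollary}
\newtheorem{Prop}{Proposition}
\theoremstyle{remark}
\newtheorem{Example}{Example}

\DeclareMathOperator{\Ap}{Ap}
\newcommand{\CI}{\mathrm{CI}}
\newcommand{\CY}{\mathrm{CY}}
\newcommand{\SY}{\mathrm{SY}}

\title{Counting cyclotomic numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent Ciolan, Garc\'ia-S\'anchez and Moree conjectured that every cyclotomic numerical semigroup is a complete intersection. This is known in embedding dimension at most four. Ordering semigroups by Frobenius number, we prove that in every embedding dimension almost all cyclotomic numerical semigroups, and even almost all symmetric ones, are complete intersections, with a power saving in the error term. For every multiplicity we determine the order of magnitude of the number of cyclotomic semigroups and show that a positive proportion of them are complete intersections.\\
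\indent We also prove that every cyclotomic numerical semigroup of multiplicity $m$ has $O(\log^2m)$ minimal generators. Hence there are only $\exp(O(\log^3X))$ cyclotomic semigroups with Frobenius number below $X$. The conjecture itself remains open.
\end{abstract}
\maketitle

\section{Introduction}
Let $S$ be a \emph{numerical semigroup}, that is, a set of nonnegative integers that contains $0$, is closed under addition and omits only finitely many elements of $\mathbb N=\{0,1,2,\ldots\}$. We write $\mathrm F(S)=\max(\mathbb Z\setminus S)$ for its \emph{Frobenius number} and $\mathrm c(S)=\mathrm F(S)+1$ for its \emph{conductor}. The nonzero elements of $S$ that are not sums of two nonzero elements are the \emph{minimal generators}. Their number is the \emph{embedding dimension} $\mathrm e(S)$, and the least of them is the \emph{multiplicity} $\mathrm m(S)$. Our reference for the basic theory is \cite{RGS}.

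The \emph{semigroup polynomial}
$$\mathrm P_S(x)=(1-x)\sum_{s\in S}x^s$$
is monic of degree $\mathrm c(S)$, and $\mathrm P_S(0)=\mathrm P_S(1)=1$. Following Ciolan, Garc\'ia-S\'anchez and Moree \cite{CGM}, we call $S$ \emph{cyclotomic} if $\mathrm P_S$ is a product of cyclotomic polynomials. We call $S$ \emph{symmetric} if for each integer $n$ exactly one of $n$ and $\mathrm F(S)-n$ lies in $S$; equivalently, $\mathrm P_S$ is selfreciprocal. Finally, $S$ is a \emph{complete intersection} if it has a presentation with $\mathrm e(S)-1$ relations, or equivalently if the local ring $\mathbb Q[[S]]=\mathbb Q[[t^s:s\in S]]$ is a complete intersection. By \cite{CGM} we have
\begin{equation}\label{chain}
\{\text{complete intersection}\}\subseteq\{\text{cyclotomic}\}\subseteq\{\text{symmetric}\}.
\end{equation}
The main question of \cite{CGM} (see also \cite[Problem 27]{MS}) concerns the first inclusion.

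\begin{Con}[\cite{CGM}]\label{conj}
Every cyclotomic numerical semigroup is a complete intersection.
\end{Con}

For $\mathrm e(S)\le3$ the three classes coincide, by a theorem of Herzog \cite{Herzog}. The conjecture was checked in \cite{CGM} for $\mathrm F(S)\le70$, and it has recently been proved for $\mathrm e(S)=4$ by Xing \cite{Xing} and, independently, by Niederdrenk \cite{Nied}. It also holds if $\mathrm P_S$ has at most two irreducible factors \cite{BHM}, and under various restrictions on the Betti elements of $S$ \cite{CGHM}. The second inclusion in \eqref{chain} is strict in every embedding dimension $e\ge4$; see Sawhney and Stoner \cite{SS}.

The proofs for four generators rely on Bresinsky's description of the symmetric semigroups with four generators, and no such description is available in general. We therefore approach the conjecture from another side.

\begin{Problem}\label{prob}
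How many cyclotomic numerical semigroups are there, and what proportion of them are complete intersections?
\end{Problem}

Let $\CI(X)$, $\CY(X)$ and $\SY(X)$ count the semigroups with $\mathrm c(S)\le X$ in the three classes of \eqref{chain}. Since the conductor of a symmetric semigroup is twice its genus, this is the same as counting by genus. We write $\CI_e(X)$ if the embedding dimension is required to be $e$ and $\CI(X;m)$ if the multiplicity is required to be $m$, and likewise for the other two classes.

Our first result is that Conjecture \ref{conj} holds for almost all semigroups of any given embedding dimension.

\begin{Thm}\label{thm-e}
For every $e\ge2$ and $\varepsilon>0$ we have, as $X\to\infty$,
$$\CI_e(X)\asymp X^{e-1}\log X\qquad\text{and}\qquad \SY_e(X)-\CI_e(X)\ll X^{e-1-1/e+\varepsilon}.$$
In particular, $\CI_e(X)\sim\CY_e(X)\sim\SY_e(X)$.
\end{Thm}

Here symmetry is the only property of cyclotomic semigroups that we use. The next two theorems are false for symmetric semigroups, and their proofs depend on the location of the roots of $\mathrm P_S$. Let $\Omega(m)$ be the number of prime factors of $m$, counted with multiplicity.

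\begin{Thm}\label{thm-m}
Let $m\ge2$, and let $X\to\infty$.
\begin{enumerate}[a)]
\item We have $\CI(X;m)\asymp\CY(X;m)\asymp X^{\Omega(m)}$. Thus a positive proportion of the cyclotomic semigroups of multiplicity $m$ are complete intersections.
\item If Conjecture \ref{conj} holds in multiplicity $p$ for every prime $p\mid m$, then
\begin{equation}\label{saving}
\CY(X;m)-\CI(X;m)\ll X^{\Omega(m)-1}.
\end{equation}
Otherwise the left-hand side is $\gg X^{\Omega(m)}$.
\item If no prime factor of $m$ exceeds $11$, then \eqref{saving} holds.
\end{enumerate}
\end{Thm}

Replacing the positive proportion in part a) by proportion one, for all $m$, is equivalent to proving the whole conjecture; see Remark \ref{equiv}.

Our third theorem applies to all cyclotomic semigroups. Assi and Garc\'ia-S\'anchez \cite{AGS} showed that $\mathrm e(S)\le1+\log_2\mathrm m(S)$ for a complete intersection, whereas a symmetric semigroup can have $\mathrm e(S)=\mathrm m(S)-1$. So the conjecture predicts that cyclotomic semigroups have very few generators. We confirm this up to a factor $O(\log\mathrm m(S))$.

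\begin{Thm}\label{thm-all}
Every cyclotomic numerical semigroup satisfies
$$\mathrm e(S)\le2+\tfrac85\log^2\mathrm m(S).$$
Moreover, for large $X$,
$$\log^2X\ll\log\CI(X)\le\log\CY(X)\ll\log^3X.$$
\end{Thm}

For comparison, there are at least $2^{\lfloor k/8\rfloor}$ symmetric semigroups with a given odd Frobenius number $k$ \cite{FGH}. Counting all products of cyclotomic polynomials, as was done by Boyd and Montgomery \cite{BM}, gives only $\log\CY(X)\ll\sqrt X$.

None of these results excludes the existence of a counterexample to Conjecture \ref{conj}. Theorems \ref{thm-e}, \ref{thm-m} and \ref{thm-all} are proved in Sections \ref{sec-e}, \ref{sec-m} and \ref{sec-all}, respectively.

The letter $p$ always denotes a prime, $\Phi_n$ is the $n$-th cyclotomic polynomial, and $\log$ is the natural logarithm. Implied constants may depend on $\varepsilon$ and on whichever of $e$ and $m$ has been fixed.

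\section{Tools}
\subsection{Ap\'ery polynomials}\label{sec-ap}
For a nonzero $n\in S$, the \emph{Ap\'ery set} $\Ap(S;n)=\{s\in S:s-n\notin S\}$ consists of the least element of $S$ in each residue class modulo $n$. Hence
\begin{equation}\label{ap}
\mathrm A_{S,n}(x):=\sum_{w\in\Ap(S;n)}x^w=(1+x+\cdots+x^{n-1})\,\mathrm P_S(x),
\end{equation}
and $S$ is cyclotomic exactly when $\mathrm A_{S,n}$ is a product of cyclotomic polynomials. We write $\mathrm A_S$ if $n=\mathrm m(S)$. A \emph{Newman polynomial} is a polynomial with constant term $1$ and all coefficients in $\{0,1\}$. Thus $\mathrm A_{S,n}$ is a Newman polynomial with $n$ terms.

We use the following standard facts \cite{RGS}. The set $\Ap(S;n)$ contains every minimal generator other than $n$. If it contains a sum of two elements of $S$, then it contains both summands. Its largest element is $\mathrm F(S)+n$, and $S$ is symmetric if and only if $w\mapsto\mathrm F(S)+n-w$ maps it to itself. In particular, if $X\ge1$ and $\mathrm c(S)\le X$, then
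\begin{equation}\label{size}
\mathrm m(S)\le X,\qquad \mathrm F(S)+\mathrm m(S)\le2X,\qquad\text{and all minimal generators are at most }2X.
\end{equation}

\subsection{Gluings}
We need only the gluing of a numerical semigroup with $\mathbb N$.

\begin{Lem}\label{glue}
Let $T$ be a numerical semigroup and $d\ge2$. Let $b\in T$ be coprime to $d$ and not a minimal generator, and put $S=dT+b\mathbb N$.
\begin{enumerate}[a)]
\item The minimal generators of $S$ are $b$ and the numbers $dn$, with $n$ a minimal generator of $T$.
\item We have $\mathrm F(S)=d\,\mathrm F(T)+(d-1)b$ and
$$\mathrm P_S(x)=\frac{(1-x)(1-x^{bd})}{(1-x^b)(1-x^d)}\,\mathrm P_T(x^d).$$
\item Each of the three classes in \eqref{chain} contains $S$ if and only if it contains $T$.
\end{enumerate}
\end{Lem}
\begin{proof}
For a) and b) see \cite{Delorme,RGS} and \cite[Section 5]{CGM}. Part b) gives c) for the cyclotomic and the symmetric class. For complete intersections, note that $\mathbb Q[[S]]$ is isomorphic to the quotient of $\mathbb Q[[T]][[y]]$ by the regular element $y^d-t^b$.
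\end{proof}

The next lemma is the source of our lower bounds.

\begin{Lem}\label{grow}
Fix integers $d\ge2$ and $Y\ge1$. Consider the pairs $(T,b)$ with $\mathrm c(T)\le Y$, $2dY<b\le3dY$ and $\gcd(b,d)=1$. There are at least $Y$ choices of $b$, and Lemma \ref{glue} applies to every pair. The semigroups $S=dT+b\mathbb N$ are distinct and satisfy
$$\mathrm e(S)=\mathrm e(T)+1,\qquad\mathrm m(S)=d\,\mathrm m(T),\qquad\mathrm c(S)\le3d^2Y.$$
\end{Lem}
\begin{proof}
The interval contains $Y$ integers congruent to $1$ modulo $d$. We have $b\in T$ because $b>\mathrm c(T)$. By \eqref{size}, $b>dn$ for every minimal generator $n$ of $T$. So $b$ is the largest minimal generator of $S$, and both $b$ and $T$ can be recovered from $S$. The remaining assertions follow from Lemma \ref{glue}.
\end{proof}

A semigroup is \emph{free} if its minimal generators can be ordered as $n_1,\ldots,n_e$ in such a way that, with $g_i=\gcd(n_1,\ldots,n_i)$,
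\begin{equation}\label{free}
(g_{i-1}/g_i)\,n_i\in\langle n_1,\ldots,n_{i-1}\rangle\qquad(2\le i\le e).
\end{equation}
Here $\langle\,\cdot\,\rangle$ denotes the monoid generated. A free semigroup is obtained from $\mathbb N$ by repeating the construction of Lemma \ref{glue}, and so it is a complete intersection.

\subsection{Mahler measure}
For $\mathbf u\in\mathbb Z^r$ put $\mathbf y^{\mathbf u}=y_1^{u_1}\cdots y_r^{u_r}$. The \emph{Mahler measure} $\mathrm M(G)$ of a nonzero Laurent polynomial $G(\mathbf y)$ is the geometric mean of $|G|$ over the torus $|y_1|=\cdots=|y_r|=1$. Products of cyclotomic polynomials have Mahler measure $1$.

\begin{Lem}[Lawton \cite{Lawton}]\label{lawton}
Let $(\mathbf n_k)$ be a sequence in $\mathbb Z^r$ such that, for each nonzero $\mathbf u\in\mathbb Z^r$, we have $\mathbf u\cdot\mathbf n_k=0$ for only finitely many $k$. Then $\mathrm M\big(G(x^{n_{k,1}},\ldots,x^{n_{k,r}})\big)\to\mathrm M(G)$.
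\end{Lem}

\begin{Lem}[Boyd \cite{Boyd}, Smyth \cite{Smyth}]\label{boyd}
If $G$ has integer coefficients and $\mathrm M(G)=1$, then up to a sign and a monomial factor $G$ is a product of Laurent polynomials $\Phi_n(\mathbf y^{\mathbf u})$ with $\mathbf u\ne0$.
\end{Lem}

\section{Conjecture \ref{conj} holds for almost all semigroups of given embedding dimension}\label{sec-e}
Let $S$ have minimal generators $n_1,\ldots,n_e$, where $e\ge2$ and $n_1=m=\mathrm m(S)$. A \emph{factorization} of $s\in S$ is a vector $z\in\mathbb N^e$ with $\sum z_in_i=s$. We sort the symmetric semigroups according to whether or not $\mathrm F(S)+m$ has a unique factorization. In the first case $S$ turns out to be free. In the second case the generators satisfy a linear relation that does not involve $m$, and this makes such semigroups rare.

The semigroups of the first kind are those called $\alpha$-rectangular by D'Anna, Micale and Sammartano \cite{DMS}, and they are known to be free. We give a proof, as we need the divisibility relations that it provides.

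\begin{Lem}\label{box}
Suppose that $S$ is symmetric and that $\mathrm F(S)+m$ has only one factorization $z$. Put $d_i=z_i+1$ for $2\le i\le e$. Then $d_i\ge2$ and $m=d_2\cdots d_e$. After renumbering $n_2,\ldots,n_e$ we have
$$d_{i+1}\cdots d_e\mid n_i\qquad(1\le i\le e),$$
and $S$ is free for this ordering.
\end{Lem}
\begin{proof}
We have $z_1=0$ because $\mathrm F(S)\notin S$. If $w\in\Ap(S;m)$, then $\mathrm F(S)+m-w\in S$ by symmetry. Adding a fixed factorization of this element to any factorization of $w$ must give $z$. So $w$ has only one factorization, and it is bounded by $z$ in each coordinate. Conversely, each vector in $\mathbb N^e$ bounded by $z$ is a factorization of an element of $\Ap(S;m)$. Therefore the sums
\begin{equation}\label{sums}
y_2n_2+\cdots+y_en_e\qquad(0\le y_i<d_i)
\end{equation}
run through $\Ap(S;m)$ exactly once. This gives $m=d_2\cdots d_e$. It also gives $d_i\ge2$, since $n_i\in\Ap(S;m)$.

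Put $g_i=d_{i+1}\cdots d_e$, and let $B_i$ be the set of sums \eqref{sums} with $y_j=0$ for all $j>i$. Thus $B_i$ consists of $m/g_i$ numbers that are distinct modulo $m$. We choose the ordering inductively so that $g_i$ divides $n_1,\ldots,n_i$. When this holds, $B_i$ represents exactly the multiples of $g_i$ modulo $m$.

There is nothing to do for $i=1$. Suppose that $n_1,\ldots,n_{i-1}$ have been chosen, where $2\le i\le e$. As $B_{i-1}$ represents the multiples of $g_{i-1}$ modulo $m$, the sums $y_in_i+\cdots+y_en_e$ form a complete residue system modulo $g_{i-1}>1$. So for a primitive $g_{i-1}$-th root of unity $\zeta$ we have
$$\prod_{j=i}^e\big(1+\zeta^{n_j}+\cdots+\zeta^{(d_j-1)n_j}\big)=0.$$
Renumber so that the factor with $j=i$ vanishes. Then $\zeta^{d_in_i}=1$, which means that $g_i\mid n_i$. This completes the induction.

Since $B_i$ represents $g_i$ modulo $m$, we have $\gcd(n_1,\ldots,n_i)=g_i$. Finally, $d_in_i$ is an element of $S$ divisible by $g_{i-1}$, so it lies in $B_{i-1}+m\mathbb N\subseteq\langle n_1,\ldots,n_{i-1}\rangle$. This is \eqref{free}.
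\end{proof}

\begin{Lem}\label{two-kinds}
Consider the symmetric semigroups with $\mathrm e(S)=e$ and $\mathrm c(S)\le X$, where $X\ge2$.
\begin{enumerate}[a)]
\item There are $O(X^{e-1}\log X)$ of them in which $\mathrm F(S)+\mathrm m(S)$ has only one factorization.
\item There are $O(X^{e-1-1/e+\varepsilon})$ others.
\end{enumerate}
\end{Lem}
\begin{proof}~\\
a) Order the generators as in Lemma \ref{box}. The numbers $d_2,\ldots,d_e\in[2,X]$ determine $n_1$. For $i\ge2$ we have $(d_i-1)n_i\le2X$ by \eqref{size}, and $n_i$ is a positive multiple of $d_{i+1}\cdots d_e$. So the number of semigroups is at most
$$\sum_{d_2,\ldots,d_e}\ \prod_{i=2}^e\frac{2X}{(d_i-1)\,d_{i+1}\cdots d_e}=(2X)^{e-1}\prod_{i=2}^e\ \sum_{2\le d\le X}\frac1{(d-1)\,d^{\,i-2}}\ll X^{e-1}\log X.$$
b) Each of the $m$ elements of $\Ap(S;m)$ is at most $2X$. It therefore has the form $y_2n_2+\cdots+y_en_e$ with $0\le y_i\le2X/m$. Hence $m\le(1+2X/m)^{e-1}\le(3X/m)^{e-1}$, that is,
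\begin{equation}\label{msmall}
m\le(3X)^{1-1/e}.
\end{equation}

Next we count the tuples $(n_2,\ldots,n_e)$. Let $v$ be the difference of two distinct factorizations of $\mathrm F(S)+m$. Neither of them involves $n_1$. So $J=\{i:v_i\ne0\}$ is a nonempty subset of $\{2,\ldots,e\}$, and $|v_i|n_i\le2X$ for all $i$. Put
$$h_i=\begin{cases}v_in_i&\text{if }i\in J;\\ n_i&\text{if }i\in\{2,\ldots,e\}\setminus J.\end{cases}$$
These $e-1$ integers satisfy $0<|h_i|\le2X$ and $\sum_{i\in J}h_i=0$. So there are $O(X^{e-2})$ possibilities for $J$ and the $h_i$. Since $n_i\mid h_i$, the standard bound for the divisor function leaves $O(X^{e-2+\varepsilon})$ possibilities for $(n_2,\ldots,n_e)$. Multiplying by the number of values of $m$ allowed by \eqref{msmall} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-e}]
By Lemma \ref{box}, a symmetric semigroup that is not a complete intersection is counted in Lemma \ref{two-kinds} b). This gives the bound for $\SY_e(X)-\CI_e(X)$. The two parts of Lemma \ref{two-kinds} together give $\CI_e(X)\le\SY_e(X)\ll X^{e-1}\log X$.

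For the lower bound we use induction on $e$. If $2\le u<v$ are coprime, then $\langle u,v\rangle$ is a complete intersection with conductor less than $uv$. Hence
$$\CI_2(X)\ge\sum_{2\le u\le X^{1/3}}\varphi(u)\Big(\Big\lfloor\frac X{u^2}\Big\rfloor-1\Big)\gg X\log X.$$
Lemmas \ref{glue} and \ref{grow} with $d=2$ give $\CI_{e+1}(12Y)\ge Y\,\CI_e(Y)$ for every integer $Y\ge1$, which is the induction step.
\end{proof}

\begin{Example}
In $\langle4,6,9\rangle$ the element $\mathrm F(S)+m=15$ has only the factorization $6+9$. In $\langle5,6,7,8\rangle$, which is symmetric but not a complete intersection, we have $14=6+8=7+7$. The class in Lemma \ref{two-kinds} b) also contains complete intersections: in $\langle5,8,12\rangle$ we have $24=3\cdot8=2\cdot12$.
\end{Example}

\begin{Remark}
The proof shows that almost all symmetric semigroups of given embedding dimension are free.
\end{Remark}

In \cite{CGM} the conjecture is also phrased one Frobenius number at a time. Let $\mathcal I_{k,e}\subseteq\mathcal C_{k,e}\subseteq\mathcal S_{k,e}$ be the sets of semigroups in the three classes with Frobenius number $k$ and embedding dimension $e$. They are empty for even $k$.

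\begin{cor}
Let $e\ge4$. For all but $O(X^{1-1/(2e)})$ odd positive integers $k\le X$ we have
$$0<\#\mathcal I_{k,e}\le\#\mathcal C_{k,e}\le\#\mathcal S_{k,e}\le\big(1+k^{-1/(3e)}\big)\,\#\mathcal I_{k,e}.$$
\end{cor}
\begin{proof}
Let $k$ be odd and large, and let $T$ be counted by $\CI_{e-1}(k/6)$. The odd number $b=k-2\mathrm F(T)$ exceeds $4\mathrm c(T)$. So $2T+b\mathbb N$ belongs to $\mathcal I_{k,e}$, and it determines $T$ because $b$ is its largest generator. Hence $\#\mathcal I_{k,e}\gg k^{e-2}$. Thus each odd $k\in(X/2,X]$ for which the last inequality fails contributes $\gg X^{e-2-1/(3e)}$ to $\SY_e(X+1)-\CI_e(X+1)$. By Theorem \ref{thm-e} there are $O(X^{1-2/(3e)+\varepsilon})$ such $k$. Take $\varepsilon=1/(6e)$ and sum over dyadic intervals.
\end{proof}

\section{Cyclotomic numerical semigroups of prescribed multiplicity}\label{sec-m}
\subsection{On the factorization of $\mathrm A_S(x)$}
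The Ap\'ery polynomial of a cyclotomic semigroup of multiplicity $m$ can have arbitrarily many irreducible factors. We show that they can be grouped into at most $\Omega(m)$ blocks, each obtained from a finite list of polynomials by a substitution $x\mapsto x^v$. For prime $m$ this was proved by Dobrowolski and Smyth \cite[Section 5]{DS}. For related results on cyclotomic factors of sparse polynomials, see \cite{FGS}.

\begin{Prop}\label{blocks}
For each $m\ge2$ there is a number $D(m)$ with the following property. If a Newman polynomial $A$ with $m$ terms is a product of cyclotomic polynomials, then
\begin{equation}\label{fact}
A(x)=f_1(x^{v_1})\cdots f_s(x^{v_s}),
\end{equation}
where the $v_i$ are positive integers and the $f_i$ are nonconstant Newman polynomials of degree at most $D(m)$. Moreover $s\le\Omega(m)$.
\end{Prop}
\begin{proof}
The last assertion holds because $m=\prod f_i(1)$ and $f_i(1)\ge2$.

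Suppose that there is no such $D(m)$. Then for each $k$ there is a product of cyclotomic polynomials
$$A_k(x)=1+x^{w_{k,1}}+\cdots+x^{w_{k,m-1}},\qquad0<w_{k,1}<\cdots<w_{k,m-1},$$
that has no factorization \eqref{fact} with all $\deg f_i\le k$. Choose a subspace $V\subseteq\mathbb Q^{m-1}$ of least dimension $r$ that contains $(w_{k,1},\ldots,w_{k,m-1})$ for infinitely many $k$, and discard all other $k$. Let $\mathbf n_k\in\mathbb Z^r$ be the coordinates of this vector in a fixed basis of the lattice $V\cap\mathbb Z^{m-1}$. Then
$$w_{k,j}=\mathbf u_j\cdot\mathbf n_k\qquad(1\le j<m)$$
with vectors $\mathbf u_j\in\mathbb Z^r$ that do not depend on $k$. They are distinct and nonzero. By the minimality of $r$, the sequence $(\mathbf n_k)$ satisfies the hypothesis of Lemma \ref{lawton}. Put
$$G(\mathbf y)=1+\mathbf y^{\mathbf u_1}+\cdots+\mathbf y^{\mathbf u_{m-1}}.$$
The substitution $y_i=x^{n_{k,i}}$ turns $G$ into $A_k$. Hence $\mathrm M(G)=\lim\mathrm M(A_k)=1$.

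Apply Lemma \ref{boyd}, and collect the factors whose exponent vectors are proportional. We obtain
\begin{equation}\label{multi}
G(\mathbf y)=\pm\mathbf y^{\mathbf u}f_1(\mathbf y^{\mathbf v_1})\cdots f_s(\mathbf y^{\mathbf v_s}),
\end{equation}
where $\mathbf v_1,\ldots,\mathbf v_s$ are pairwise nonproportional primitive vectors, and each $f_i\in\mathbb Z[x]$ is nonconstant with constant term $1$ and leading coefficient $\pm1$. Replacing $\mathbf v_i$ by $-\mathbf v_i$ and reversing the coefficients of $f_i$, up to sign, preserves this form. So, after passing to a subsequence, we may assume that $\mathbf v_i\cdot\mathbf n_k>0$ for all $i$ and $k$.

We claim that each $f_i$ is a Newman polynomial. Choose a linear form $\ell$ on $\mathbb Q^r$ with $\ell(\mathbf v_i)=0$ and $\ell(\mathbf v_j)\ne0$ for $j\ne i$. Call the sum of those terms of a Laurent polynomial whose exponents minimize $\ell$ its initial part. Taking initial parts is multiplicative. For $j\ne i$ the initial part of $f_j(\mathbf y^{\mathbf v_j})$ is a monomial with coefficient $\pm1$. So the initial part of $G$ equals $f_i(\mathbf y^{\mathbf v_i})$ up to a sign and a monomial factor. All terms of $G$ have coefficient $1$. Therefore all nonzero coefficients of $f_i$ are equal to $f_i(0)=1$, as claimed.

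Now substitute $y_i=x^{n_{k,i}}$ in \eqref{multi}. Comparing the terms of lowest degree shows that $\pm\mathbf y^{\mathbf u}$ becomes $1$. Thus $A_k(x)=\prod_if_i(x^{\mathbf v_i\cdot\mathbf n_k})$. For $k\ge\max\deg f_i$ this contradicts the choice of $A_k$.
\end{proof}

\begin{Example}
For $S=\langle4,6,9\rangle$ we have $\mathrm A_S(x)=(1+x^6)(1+x^9)$. For $S=\langle5,8,12\rangle$ we have $\mathrm A_S(x)=f(x^4)$, where $f(x)=1+x^2+x^3+x^4+x^6=\Phi_5(x)\Phi_6(x)$.
\end{Example}

When there are exactly $\Omega(m)$ blocks, Conjecture \ref{conj} can be reduced to prime multiplicities. We use two classical results. The first is due to R\'edei \cite{Redei}: if every element of a finite abelian group is uniquely a sum $b_1+\cdots+b_s$ with $b_i\in B_i$, where $s\ge1$ and each set $B_i$ contains $0$ and has prime cardinality, then some $B_i$ is a subgroup. The second is due to Avramov \cite{Avramov}: if $(R,\mathfrak m)\to R'$ is a flat local homomorphism of noetherian local rings, then $R'$ is a complete intersection if and only if $R$ and $R'/\mathfrak mR'$ are.

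\begin{Lem}\label{tower}
Assume that Conjecture \ref{conj} holds in multiplicity $p$ for all $p\mid m$. Let $S$ be cyclotomic of multiplicity $m$, and suppose that $\mathrm A_S$ is a product of $\Omega(m)$ nonconstant Newman polynomials. Then $S$ is a complete intersection.
\end{Lem}
\begin{proof}
We use induction on $s=\Omega(m)$. If $s=0$, then $S=\mathbb N$. Let $s\ge1$, and let $B_1,\ldots,B_s$ be the sets of exponents of the factors. Each $B_i$ has prime cardinality, and every element of $\Ap(S;m)$ is uniquely a sum of one element from each $B_i$. By R\'edei's theorem we may assume that $B_1$ reduces to a subgroup of $\mathbb Z/m\mathbb Z$, of order $p$ say.

Put $n=m/p$ and $B=B_2+\cdots+B_s$, with $B=\{0\}$ if $s=1$. Then $B_1\subseteq n\mathbb N$, and $B$ is a complete residue system modulo $n$ that contains $0$. Hence the multiples of $n$ in $S$ form the set $B_1+m\mathbb N$. Write this set as $nT$, and put $U=S+n\mathbb N$. Then $T$ and $U$ are numerical semigroups, and
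\begin{equation}\label{direct}
S=B+nT,\qquad U=B+n\mathbb N,
\end{equation}
with unique representation in both cases. We have $\Ap(T;p)=\frac1nB_1$ and $\Ap(U;n)=B$. The nonzero elements of $B_1$ and $B$ exceed $m$, so $\mathrm m(T)=p$ and $\mathrm m(U)=n$. Since $\mathrm A_S(x)=\mathrm A_T(x^n)\mathrm A_U(x)$, both $T$ and $U$ are cyclotomic. So $T$ is a complete intersection by assumption, and $U$ is one by induction.

By \eqref{direct}, the ring $R'=\mathbb Q[[S]]$ is a free module over $R=\mathbb Q[[nT]]$ with basis $t^b$, $b\in B$. These monomials form a $\mathbb Q$-basis of $R'/\mathfrak mR'$, where $t^bt^{b'}$ equals $t^{b+b'}$ if $b+b'\in B$ and is zero otherwise. The complete intersection ring $\mathbb Q[[U]]/(t^n)$ has the same basis and the same multiplication. By Avramov's theorem, $R'$ is a complete intersection.
\end{proof}

\subsection{Prime multiplicity}
\begin{Lem}\label{prime}
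Let $S$ be cyclotomic, and suppose that a prime $p$ is a minimal generator of $S$. Then $S=dT+p\mathbb N$, where $d\ge2$ is coprime to $p$, the semigroup $T$ is cyclotomic, and $p\in T$ is not a minimal generator of $T$.
\end{Lem}
\begin{proof}
Write $\Ap(S;p)=\{w_0,\ldots,w_{p-1}\}$ with $w_j\equiv j\pmod p$, and let $d$ be the greatest common divisor of the $w_j$. It is coprime to $p$. We first show that $d>1$.

In the power series $\log\sum_{s\in S}x^s$ the coefficient of $x$ is $0$, because $1\notin S$. The coefficient of $x^p$ is $1$, because $p$ is a minimal generator. If $\alpha$ runs over the roots of $\mathrm P_S$ with multiplicity, it follows that
$$\sum_\alpha\alpha^{-1}=1,\qquad\sum_\alpha\alpha^{-p}=1-p.$$
For $p\nmid n$ the map $\alpha\mapsto\alpha^p$ permutes the roots of $\Phi_n$. As the two sums differ, $\mathrm P_S$ has a root $\zeta$ of order $pk$ for some $k$. Here $k>1$, since $\Phi_p(1)=p$ and $\mathrm P_S(1)=1$. By \eqref{ap},
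$$\sum_{j=0}^{p-1}\zeta^{w_j}=0.$$
This is a nontrivial linear relation between $1,\zeta,\ldots,\zeta^{p-1}$ over $\mathbb Q(\zeta^p)$. If $p\mid k$, then $[\mathbb Q(\zeta):\mathbb Q(\zeta^p)]=p$ and no such relation exists. So $p\nmid k$, and $\zeta=\omega\xi$ with $\omega$ of order $p$ and $\xi$ of order $k$. The relation now reads $\sum_j\xi^{w_j}\omega^j=0$. Since $\Phi_p$ is irreducible over $\mathbb Q(\xi)$, all $\xi^{w_j}$ are equal to $\xi^{w_0}=1$. Hence $k\mid d$, and $d>1$.

Put $T=\{n\in\mathbb N:dn\in S\}$. Then $p\in T$. Each $w_j/d$ lies in $T$ while $w_j/d-p$ does not, so these $p$ numbers make up $\Ap(T;p)$. It follows that $S=dT+p\mathbb N$ and $\mathrm A_{S,p}(x)=\mathrm A_{T,p}(x^d)$. In particular $T$ is cyclotomic. The elements of $\Ap(T;p)$ have greatest common divisor $1$. By the first part of the proof, applied to $T$, the prime $p$ is not a minimal generator of $T$.
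\end{proof}

\begin{cor}\label{eleven}
Conjecture \ref{conj} holds in multiplicity $p$ for $p\le11$.
\end{cor}
\begin{proof}
If $S$ is symmetric and $\mathrm m(S)\ge3$, then $\mathrm F(S)+\mathrm m(S)$ is a sum of two nonzero elements of the Ap\'ery set, and so $\mathrm e(S)\le\mathrm m(S)-1$. Therefore a symmetric semigroup of multiplicity at most $4$ has at most three minimal generators, and it is a complete intersection by \cite{Herzog}.

In Lemma \ref{prime} we have $\mathrm m(T)\le p/2$. By Lemma \ref{glue} this settles $p\le7$. In particular the conjecture holds in every multiplicity up to $5$, and this in turn settles $p=11$.
\end{proof}

\subsection{The count}
\begin{proof}[Proof of Theorem \ref{thm-m}]~\\
a) A cyclotomic semigroup of multiplicity $m$ is determined by $\mathrm A_S$, which has a factorization \eqref{fact}. There are $O(1)$ choices for $f_1,\ldots,f_s$. If $\mathrm c(S)\le X$, then $v_i\le\deg\mathrm A_S\le2X$. So there are $O(X^s)$ semigroups for each $s\le\Omega(m)$, and $\CY(X;m)\ll X^{\Omega(m)}$. On the other hand, start from $\mathbb N$ and apply Lemma \ref{grow} $\Omega(m)$ times, with $d$ running over the prime factors of $m$. This gives $\CI(X;m)\gg X^{\Omega(m)}$.\\
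b) Suppose that the conjecture holds in multiplicity $p$ for all $p\mid m$. By Lemma \ref{tower}, a counterexample of multiplicity $m$ has $s\le\Omega(m)-1$ in \eqref{fact}. The count in a) then gives \eqref{saving}.

Now suppose that there is a counterexample of multiplicity $p$ for some $p\mid m$. By Lemmas \ref{prime} and \ref{glue} there is a counterexample $T$ that contains $p$, but not as a minimal generator. For every $d>p$ coprime to $p$, the semigroup $dT+p\mathbb N$ is a counterexample of multiplicity $p$ with Frobenius number $d\,\mathrm F(T)+(d-1)p$. Hence $\CY(X;p)-\CI(X;p)\gg X$. Applying Lemma \ref{grow} with the prime factors of $m/p$ gives $\CY(X;m)-\CI(X;m)\gg X^{\Omega(m)}$.\\
c) Combine b) with Corollary \ref{eleven}.
\end{proof}

\begin{Remark}\label{equiv}
Let $T$ be any counterexample to Conjecture \ref{conj}, and let $p>2\mathrm c(T)$ be prime. Then $(p+1)T+p\mathbb N$ is a counterexample of multiplicity $p$. So, by Theorem \ref{thm-m}, the conjecture is equivalent to the assertion that $\CY(X;m)\sim\CI(X;m)$ for every $m$.
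\end{Remark}

\subsection{An application}
Theorem \ref{thm-m} gives a quantitative form of the existence result of Sawhney and Stoner \cite{SS}. It shows that the exponent $e-1-1/e$ in Theorem \ref{thm-e} cannot be lowered below $e-2$.

\begin{Prop}\label{lower}
For every $e\ge4$ and all large $X$ we have $\SY_e(X)-\CY_e(X)\gg X^{e-2}$.
\end{Prop}
\begin{proof}
Take $u\equiv1$ and $v\equiv2\pmod5$ with $5<u<v<3u/2$, and put
$$W=\{0,\,u,\,v,\,2v-u,\,2v\}.$$
These numbers are congruent to $0,1,2,3,4$ modulo $5$. A sum of two nonzero elements of $W$ is at least $2u>2v-u$, and if it is congruent to $4$ then it equals $2v$. So $W+5\mathbb N$ is a numerical semigroup with Ap\'ery set $W$ and minimal generators $5,u,v,2v-u$. It is symmetric because $W=2v-W$. There are $\gg X^2$ such semigroups with conductor at most $X$. By Theorem \ref{thm-m} only $O(X)$ of them are cyclotomic. This proves the case $e=4$, and the general case follows from Lemmas \ref{glue} and \ref{grow} with $d=2$.
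\end{proof}

\begin{Problem}
Is $\SY_e(X)-\CI_e(X)=X^{e-2+o(1)}$ for every $e\ge4$?
\end{Problem}

\section{On the embedding dimension of a cyclotomic numerical semigroup}\label{sec-all}
The arguments of \cite{Nied,Xing,Zhang} show that certain semigroups are not cyclotomic by computing power sums of roots, that is, coefficients of a formal logarithm. We use a small fractional power of $\mathrm A_S$ instead. Taking powers of a zero-free function is a classical device in the theory of Hardy spaces \cite{Duren}. Its advantage here is that it controls all coefficients at once.

\begin{Lem}\label{hardy}
Let $f(x)=1+a_1x+\cdots+a_nx^n\in\mathbb R[x]$ have no root in the open unit disc, and let $0<\tau\le1$. Write
\begin{equation}\label{binom}
f(x)^\tau=\sum_{k\ge0}\binom\tau k\big(f(x)-1\big)^k=1+\sum_{j\ge1}b_jx^j
\end{equation}
as formal power series. Then
$$1+\sum_{j\ge1}b_j^2\le\big(1+a_1^2+\cdots+a_n^2\big)^\tau.$$
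\end{Lem}
\begin{proof}
On the open unit disc $f$ has a holomorphic logarithm that vanishes at $0$, and \eqref{binom} is the Taylor series of $\exp(\tau\log f)$. For $0<r<1$, Parseval's identity and the concavity of $y\mapsto y^\tau$ give
$$1+\sum_{j\ge1}b_j^2r^{2j}=\int_0^1\big|f(r\exp(2\pi i\theta))\big|^{2\tau}d\theta\le\Big(\int_0^1\big|f(r\exp(2\pi i\theta))\big|^2d\theta\Big)^\tau\le\Big(1+\sum_{j=1}^na_j^2\Big)^\tau.$$
Now let $r\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-all}]
Let $S$ be cyclotomic, and put $e=\mathrm e(S)$ and $m=\mathrm m(S)$. If $m\le4$, the bound follows from $e\le m$. So let $m\ge5$.

All roots of $f=\mathrm A_S$ lie on the unit circle, and the squares of its coefficients add up to $m$. Let $n\ne m$ be a minimal generator. The term $x^n$ occurs in $f-1$ with coefficient $1$. It does not occur in $(f-1)^k$ for $k\ge2$, because $n$ is not a sum of two or more nonzero elements of $S$. Hence $b_n=\tau$ in \eqref{binom}. Lemma \ref{hardy} now gives
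$$1+(e-1)\tau^2\le m^\tau\qquad(0<\tau\le1).$$
With $\tau=3/(2\log m)<1$ we obtain
$$e-1\le\tfrac49\big(\exp(3/2)-1\big)\log^2m<\tfrac85\log^2m.$$

By \eqref{size}, a cyclotomic semigroup with conductor at most $X$ is therefore generated by at most $2+\frac85\log^2X$ integers in $[1,2X]$. Hence
$$\CY(X)\le(2X)^{2+\frac85\log^2X}.$$
Finally, Lemma \ref{grow} with $d=2$ gives $\CI(12Y)\ge Y\,\CI(Y)$ for integers $Y\ge1$. Since $\CI(1)=1$, we get $\CI(12^j)\ge12^{j(j-1)/2}$, and so $\log\CI(X)\gg\log^2X$.
\end{proof}

\begin{Example}
For $m\ge3$ the semigroup $\langle m,m+1,\ldots,2m-2\rangle$ is symmetric of embedding dimension $m-1$. By Theorem \ref{thm-all} it is not cyclotomic for $m\ge15$, and neither is any other semigroup of multiplicity $m\ge15$ with $m-1$ minimal generators.
\end{Example}

Conjecture \ref{conj} would allow the square to be removed from the bound in Theorem \ref{thm-all}. This suggests the following intermediate step.

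\begin{Problem}
Prove that $\mathrm e(S)-1\ll\log\mathrm m(S)$ for every cyclotomic numerical semigroup $S$.
\end{Problem}

\end{document}
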